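\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\gapdim}{\textsc{GapDim}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\zo}{\{0,1\}}

\title{Complexity of approximating the dimension of\\ tropical and min-plus linear prevarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tropical linear system in $n$ variables asks that each of the expressions $\min_j\{a_{ij}+x_j\}$ attain its minimum at least twice. A min-plus linear system consists of equations or inequalities between such expressions. Grigoriev and Podolskii proved that computing the dimension of the solution set is $\NP$-complete.

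We locate the boundary of this hardness. For all $0<\alpha,\beta<1$, distinguishing dimension at least $n-n^{\alpha}$ from dimension at most $n^{\beta}$ is $\NP$-hard if $\alpha+\beta>1$, already for matrices with entries $0$ and $1$. If $\alpha+\beta\le 1$, it can be done in polynomial time. Both the dimension and the codimension can be approximated within $O(n/\log n)$, and both are $\NP$-hard to approximate within $n^{1-\varepsilon}$. Unless 3-SAT has subexponential algorithms, the dimension cannot be approximated within $n/(\log n)^{C}$ for some constant $C$. The algorithms come from a reduction to mean payoff games, which also shows that the problem is polynomial for every fixed dimension and every fixed codimension.
\end{abstract}

\section{Introduction}
\label{sec.intro}

In the \emph{tropical}, or \emph{min-plus}, semiring the minimum plays the role of addition and the usual sum plays the role of multiplication. We take coefficients from $\bb{Z}$ or from $\bb{Z}_\infty=\bb{Z}\cup\{+\infty\}$. An $m\times n$ matrix $A$ defines the \emph{tropical linear system}
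\begin{equation}\label{eq.tropical}
\min_{1\le j\le n}\{a_{ij}+x_j\},\qquad 1\le i\le m,
\end{equation}
and $x$ solves it if each of these minima is attained at least twice. Two matrices $A,B$ define the \emph{min-plus system of inequalities}
\begin{equation}\label{eq.minplus}
\min_{1\le j\le n}\{a_{ij}+x_j\}\le\min_{1\le j\le n}\{b_{ij}+x_j\},\qquad 1\le i\le m,
\end{equation}
and, with $=$ in place of $\le$, a \emph{min-plus system of equations}. In each case the real solutions form a finite union of polyhedra, called a \emph{linear prevariety}. Its \emph{dimension} is the largest dimension of these polyhedra, and its \emph{codimension} is $n$ minus the dimension.

Grigoriev and Podolskii~\cite{GP} showed that solvability and equivalence of tropical linear systems are polynomially equivalent to mean payoff games, and that computing the dimension is $\NP$-complete. Mean payoff games have recently been solved in polynomial time, first by OpenAI~\cite{OpenAI-LP} and then with explicit exponents by Comin~\cite{Comin}. This settles solvability and equivalence. The present paper strengthens the theorem on the dimension.

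For $k+t<n$ we consider the problem $\gapdim(k,t)$: given a system in $n$ variables whose prevariety has either codimension at most $k$ or dimension at most $t$, decide which is the case.

Some information on this problem follows from earlier work. The matrices of~\cite{GP} encode graphs. Their dimension exceeds the independence number by one, and their codimension is the vertex cover number. Hence the dimension is $\NP$-hard to approximate within $n^{1-\varepsilon}$~\cite{Hastad,Zuckerman}. By the result of Khot and Ponnuswami~\cite{KP}, it is hard within $n/2^{(\log n)^{3/4+\varepsilon}}$ unless $\NP$ has randomized quasipolynomial algorithms. Graphs cannot give everything, however. On these matrices the codimension can be approximated within $2$, so $\gapdim(k,t)$ is easy whenever $2k+t<n$. The ratio $n/(\log n)^C$ for the dimension is reached on them in time $n^{O(\log\log n)}$ by an algorithm of Lovett~\cite{Lovett}. For the codimension one can do better by using stopping sets from coding theory (see Section~\ref{sec.stopping}). The lower bounds known to us for these are $\Omega(\log n)$ under $\mathsf{P}\ne\NP$~\cite{MM}, and $2^{(\log n)^{1-\varepsilon}}$ unless $\NP$ has quasipolynomial algorithms~\cite{KC}.

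Our main result is that the complexity of $\gapdim(k,t)$ is governed by the quantity $kt/n$. For $k\le n/2$ and $t\le n/3$ the problem is solvable in time $2^{O(kt/n)}$ times a polynomial (Theorem~\ref{thm.algorithm}). In the other direction we reduce 3-SAT to it whenever $kt/n$ is large enough compared with the size of the formula (Theorem~\ref{thm.reduction}). Together these give a complete classification on the polynomial scale (Corollary~\ref{cor.threshold}): for $0<\alpha,\beta<1$,
\[
\gapdim(n^\alpha,n^\beta)\ \text{ is }\
\begin{cases}
\text{in }\mathsf{P}, & \text{if }\alpha+\beta\le 1,\\
\NP\text{-hard}, & \text{if }\alpha+\beta>1.
\end{cases}
\]
In particular, the codimension is $\NP$-hard to approximate within $n^{1-\varepsilon}$, and so is the size of a smallest stopping set.

If 3-SAT has no subexponential algorithms, the threshold is much narrower (Corollary~\ref{cor.fine}). It is then hard to distinguish dimension at least $n-n/\log n$ from dimension at most $(\log n)^{C}$. On the other hand we approximate the dimension within $O(n/\log n)$, so the best polynomial-time ratio is $n/(\log n)^{\Theta(1)}$. For $k=n^\alpha$ the problem is easy if $kt/n=O(\log n)$ and hard if $kt/n\ge(\log n)^{C\log\log n}$. We do not close these remaining gaps.

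We also show that ``is the dimension at least $d$?'' can be decided by $\binom nd$ polynomial-time tests. Thus the problem proved $\NP$-complete in~\cite{GP} is polynomial when $d$ or $n-d$ is fixed. All results hold for the three kinds of systems, over both $\bb{Z}$ and $\bb{Z}_\infty$.

The algorithms rest on a test, by mean payoff games, of whether a given set of coordinates can vary independently on the prevariety. This test is a form of the relation between dimension and tropical rank found by Develin, Santos and Sturmfels~\cite{DSS}. We combine it with partitioning in the style of Halld\'orsson~\cite{Halldorsson}.

The reduction does not use the PCP theorem. As in the work of Umans~\cite{Umans}, an assignment is encoded by its neighbourhood in a disperser-like graph. Umans works with general circuits accepting a monotone family of sets, whereas a tropical system can only simulate circuits made of monotone gates; see~\cite{GLRZ} for this distinction. Our main technical step is to decode by such a circuit. The decoder extends the assignment one bit at a time, and at each step it separates the candidates by a conjunction over hash functions, a device used by Marx~\cite{Marx}. We then compose the decoders along a tree. Composition of monotone circuits is a familiar way to amplify a gap~\cite{ABMP}, and so is the use of extractors~\cite{Zuckerman}. Here the branching of the tree decreases with the depth, so that the size of the decoders almost disappears from the final bound.

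Section~\ref{sec.prelim} collects the facts we use, and Section~\ref{sec.algorithms} contains the algorithms. In Section~\ref{sec.stopping} we compute the dimension for $0/1$ matrices. The decoder is built in Section~\ref{sec.decoder}, and Section~\ref{sec.hardness} completes the reduction.

\section{Preliminaries}
\label{sec.prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. A 3-CNF has \emph{size} $N$ if it has $N$ variables and at most $N$ clauses. We can increase the size by adding unused variables, and we always assume $N\ge2$.

\subsection{Tropical and min-plus linear systems}
\label{subsec.systems}

We allow solutions in $(\bb{R}\cup\{\infty\})^n$. For each $J\subseteq[n]$, the solutions whose finite coordinates are exactly those in $J$ form a finite union of polyhedra in $\bb{R}^J$. The dimension is the largest dimension of these polyhedra over all $J$, and it is $0$ if $(\infty,\dots,\infty)$ is the only solution. This is the affine dimension; the projective dimension used in~\cite{GP} is smaller by one. If all coefficients are finite, then in any other solution the infinite coordinates can be replaced by large numbers, so forbidding them does not change the dimension. Thus the case of $\bb{Z}$ is contained in the case of $\bb{Z}_\infty$.

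As observed in~\cite{GP}, a tropical system can be rewritten in the form~\eqref{eq.minplus} without changing its solutions. Indeed, $\min\{y_1,\dots,y_n\}$ is attained twice iff $\min_{j\ne i}y_j\le y_i$ for every $i$. To keep the coefficients finite, use that $a\le b$ is equivalent to $\min\{a,b+1\}\le\min\{a+1,b\}$. Further, an inequality $a\le b$ is equivalent to the equation $\min\{a,b\}=a$, and an equation is a pair of inequalities. So it suffices to give algorithms for~\eqref{eq.minplus} and lower bounds for~\eqref{eq.tropical}.

The solution set of~\eqref{eq.minplus} is closed under coordinatewise minimum and under adding the same real number to all coordinates.

\subsection{Mean payoff games}

We use mean payoff games only through two results. Akian, Gaubert and Guterman~\cite[Section~3]{AGG} showed that the question whether~\eqref{eq.minplus} has a solution with a prescribed coordinate finite reduces in polynomial time to deciding the winner of a mean payoff game. By~\cite{OpenAI-LP} and~\cite[Theorem~1]{Comin}, the values of a mean payoff game with binary integer weights can be computed in deterministic polynomial time. Since solutions are closed under minimum, several coordinates can be finite simultaneously iff each of them can be finite. This gives the following.

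\begin{lemma}\label{lemma.mpg}
Given a system~\eqref{eq.minplus} and a set of coordinates, one can decide in polynomial time whether some solution is finite in all these coordinates.
\end{lemma}

For polynomially bounded coefficients, in particular for $0/1$ matrices, the pseudopolynomial algorithm of~\cite{ZP} can replace~\cite{OpenAI-LP,Comin} throughout. Our lower bounds do not use Lemma~\ref{lemma.mpg}.

\subsection{Extractors}

Guruswami, Umans and Vadhan~\cite[Theorem~1.5]{GUV} construct the following. For all $N\ge2$ and $1\le\mu\le N/2$ there is a polynomial-time computable map $E\colon\zo^N\times\zo^{s}\to\zo^{\mu}$ with $s=O(\log N)$ such that, for every $T\subseteq\zo^N$ with $|T|\ge2^{2\mu}$, the distribution of $E(x,y)$ for uniform $x\in T$ and $y\in\zo^s$ is within statistical distance $1/16$ of uniform. We need one consequence.

\begin{lemma}\label{lemma.extractor}
There is a positive integer $c_0$ such that for every $N\ge2$ and every power of two $M$ there is a map $\Gamma_M$ from $\zo^N$ to subsets of $[M]$, computable in time $\poly(N,\log M)$, with the following properties.
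\begin{enumerate}
\item $|\Gamma_M(x)|\le D$ for all $x$, where $D=N^{c_0}$.
\item If $T\subseteq\zo^N$ and $|T|\ge M^2$, then all but at most $M/8$ elements of $[M]$ lie in $\Gamma_M(x)$ for at least $|T|/(2M)$ strings $x\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M=1$ or $M^2>2^N$, let $\Gamma_M(x)=\{1\}$. Otherwise take $\mu=\log M$ and $\Gamma_M(x)=\{E(x,y)\mid y\in\zo^s\}$. Each output of probability less than $1/(2M)$ contributes more than $1/(2M)$ to the statistical distance, so there are at most $M/8$ of them. For every other output $a$ we have $\Pr_{x\in T}[a\in\Gamma_M(x)]\ge\Pr[E(x,y)=a]\ge1/(2M)$.
\end{proof}

\section{Computing the dimension by mean payoff games}
\label{sec.algorithms}

Fix a system~\eqref{eq.minplus}.

\begin{definition}
A set $S\subseteq[n]$ is \emph{free} if there is a nonempty open subset of $\bb{R}^S$ each point of which extends to a solution. The empty set is considered free.
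\end{definition}

Subsets of free sets are free. Moreover, \emph{the dimension equals the largest size of a free set}. Indeed, a polyhedron of dimension $d$ has a projection onto $d$ coordinates with nonempty interior, and projections of finitely many polyhedra of dimension less than $|S|$ cannot cover an open subset of $\bb{R}^S$.

\begin{lemma}\label{lemma.free}
Whether a given set $S$ is free can be decided in polynomial time.
\end{lemma}

\begin{proof}
We first show that a nonempty $S$ is free iff there are solutions $x^i$, $i\in S$, such that
\begin{equation}\label{eq.free}
x^i_i<\infty\quad\text{and}\quad x^i_i<x^j_i\qquad\text{for all } i\in S,\ j\in S\setminus\{i\}.
\end{equation}
If $S$ is free, take a point $p$ of the open set and a small $\varepsilon>0$, and let $x^i$ extend the point $p-\varepsilon e_i$. Conversely, assume~\eqref{eq.free}. For every $\eta\in\bb{R}^S$ close to zero, the vector $\min_{j\in S}(x^j+\eta_j)$ is a solution, and its $i$-th coordinate is $x^i_i+\eta_i$ for each $i\in S$. So $S$ is free.

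Next we remove the strict inequalities (for a general treatment of them see~\cite{AFGKL}). The finite coordinates of the vectors $x^i$ have at most $n^2$ distinct fractional parts. Replace these, in increasing order, by $0,1/n^2,2/n^2,\dots$, and keep the integer parts. This preserves the sign of $u-v-a$ for all finite coordinates $u,v$ and all integers $a$. Hence the vectors $x^i$ remain solutions and still satisfy~\eqref{eq.free}.

Now multiply all coefficients of the system by $n^2$, take $|S|$ copies of it in the variables $x^i$, and add the inequalities $x^i_i+1\le x^j_i$ for distinct $i,j\in S$. We have shown that $S$ is free iff this system has a solution with all $x^i_i$ finite. Lemma~\ref{lemma.mpg} applies.
\end{proof}

\begin{corollary}\label{cor.exact}
Whether the dimension is at least $d$ can be decided in time $\binom nd$ times a polynomial in the input length. In particular, the dimension can be computed in time $2^n$ times a polynomial.
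\end{corollary}

\begin{corollary}\label{cor.approx}
The dimension and the codimension can be approximated within a factor $O(n/\log n)$ in polynomial time.
\end{corollary}

\begin{proof}
Let $S$ be a largest free set. For the dimension, split $[n]$ into $O(n/\log n)$ blocks of size at most $\lceil\log n\rceil$ and test all subsets of each block. Some block contains an $\Omega(\log n/n)$ fraction of $S$. For the codimension, split $[n]$ into $\lceil\log n\rceil$ blocks of size $O(n/\log n)$ and test all unions of blocks. The union of the blocks contained in $S$ misses at most $n-|S|$ blocks.
\end{proof}

\begin{theorem}\label{thm.algorithm}
For integers $k\le n/2$ and $t\le n/3$, the problem $\gapdim(k,t)$ can be solved in time $2^{O(kt/n)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
We may assume $n\ge6$. Put $g=2(t+1)\le n$, $b=\lfloor kg/n\rfloor\le g/2$ and $q=\min\{g,4b+1\}$. Split each of the $n$ cyclic intervals of length $g$ in $[n]$ into $q$ parts of nearly equal size, and test all unions of parts of one interval. Answer that the codimension is at most $k$ iff a free set of size greater than $t$ is found. Since $b\le 2kt/n+1$, the number of tests is $n2^{O(kt/n+1)}$.

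If the dimension is at most $t$, the answer is correct. Suppose there is a free set $S$ with $|S|\ge n-k$. By averaging, some interval has at most $b$ elements outside $S$. The parts containing them have total size at most $b\le g/2$ if $q=g$, and at most $b\cdot2g/q<g/2$ if $q=4b+1$. The other parts of this interval form a subset of $S$ of size at least $g/2=t+1$, and the algorithm tests it.
\end{proof}

\section{Combinatorial characterization of the dimension for $0/1$ matrices}
\label{sec.stopping}

\begin{definition}
Let $A\in\zo^{m\times n}$. A nonempty set $B$ of columns is a \emph{stopping set} if no row has exactly one zero in the columns of $B$. We denote by $s(A)$ the smallest size of a stopping set.
\end{definition}

With zeros and ones interchanged, this is the notion used in the theory of erasure decoding~\cite{Di}.

\begin{lemma}\label{lemma.stopping}
Suppose $A\in\zo^{m\times n}$ has a stopping set and has a zero in every column. Then the prevariety of~\eqref{eq.tropical} has dimension $n+1-s(A)$.
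\end{lemma}

\begin{proof}
Let $x\ne(\infty,\dots,\infty)$ be a solution and let $B$ be the set of its smallest coordinates. If a row had exactly one zero in $B$, its minimum would be attained only there. So $B$ is a stopping set. The coordinates of $x$ in $B$ are equal, and thus the solutions with a given $B$ form a set of dimension at most $n+1-|B|$.

Conversely, let $B$ be a stopping set. Every column has a zero, so $|B|\ge2$. Let $x$ be equal to $0$ on $B$ and greater than $1$ elsewhere. A row with at least two zeros in $B$ attains its minimum $0$ at these zeros. A row with no zeros in $B$ attains its minimum $1$ at all columns of $B$. So $x$ is a solution. Adding constants to such vectors gives a set of dimension $n+1-|B|$.
\end{proof}

It is easier to work with conditions that have a direction.

\begin{definition}
A \emph{rule} on a finite set $U$ is an expression $z\Rightarrow Y$ with $z\in U$ and $Y\subseteq U\setminus\{z\}$. Given a system of rules, a set $Z\subseteq U$ is \emph{closed} if it is nonempty and, for every rule $z\Rightarrow Y$ with $z\in Z$, it meets $Y$.
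\end{definition}

\begin{lemma}\label{lemma.rules}
Given a system of rules on $U$ that has a closed set, one can construct in polynomial time a $0/1$ matrix with $2|U|$ columns whose tropical prevariety has dimension $1+2\max_Z|U\setminus Z|$, where $Z$ ranges over the closed sets.
\end{lemma}

\begin{proof}
Take two columns $u,u'$ for each $u\in U$, and a row with zeros exactly in $\{u,u'\}$. These rows force every stopping set to have the form $Z\cup Z'$ with $Z\subseteq U$. For each rule $z\Rightarrow Y$ add a row with zeros exactly in $\{z\}\cup Y\cup Y'$. It has exactly one zero in $Z\cup Z'$ iff $z\in Z$ and $Z\cap Y=\emptyset$. So the stopping sets are the sets $Z\cup Z'$ with $Z$ closed, and we apply Lemma~\ref{lemma.stopping}.
\end{proof}

\section{Decoding by monotone circuits}
\label{sec.decoder}

A monotone circuit consists of inputs and of $\wedge$- and $\vee$-gates. Constants are gates without predecessors, and inputs are counted among the gates. We identify an input vector $(Z_1,\dots,Z_M)$ with a subset $Z\subseteq[M]$. The number $D=N^{c_0}$ is as in Lemma~\ref{lemma.extractor}.

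\begin{lemma}\label{lemma.decoder}
There is a constant $c$ with the following property. Given a 3-CNF $\varphi$ of size $N$ and a power of two $M$, one can construct in time $\poly(N,M)$ a monotone circuit $F_M$ with $M$ inputs and at most $(NM)^c$ gates such that:
\begin{enumerate}
\item $F_M$ accepts $[M]$;
\item if $\varphi$ is satisfiable, then $F_M$ accepts a set of size at most $ND$;
\item if $\varphi$ is unsatisfiable, then every set accepted by $F_M$ has size at least $7M/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_M$ and $K=M^2$. For $x\in\zo^N$ let $x^{i,\gamma}$ be $x$ with the $i$-th bit set to $\gamma$. An input $Z\subseteq[M]$ determines the sets $G_0=\{0^N\}$ and
\[
G_i=\{x^{i,\gamma}\mid x\in G_{i-1},\ \gamma\in\zo,\ \Gamma(x^{i,\gamma})\subseteq Z\},\qquad i=1,\dots,N.
\]

\begin{claim}
One can construct in time $\poly(N,M)$ a monotone circuit $F$ which accepts $Z$ whenever $G_N$ contains a satisfying assignment of $\varphi$. If $|G_i|\le K$ for all $i$, then $F$ accepts $Z$ only in this case.
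\end{claim}

\begin{proof}[Proof of the claim]
Encode $x\in\zo^N$ by the vector $\xi(x)\in\zo^{[N]\times\zo}$ whose coordinate $(l,\beta)$ is $1$ iff $x_l=\beta$. Call a monotone circuit $f(\xi,Z)$ a \emph{test} if $f(0,Z)=0$ for all $Z$. By De Morgan's laws, any Boolean circuit in $x$ can be rewritten as a monotone circuit in $\xi(x)$ of at most twice the size. Any monotone circuit $f(\xi,Z)$ becomes a test after a conjunction with $\xi_{1,0}\vee\xi_{1,1}$, and this does not change its values at the vectors $\xi(x)$.

We also read strings as integers in $[0,2^N)$. Let $P$ consist of the first $NK^2$ primes. For any set of at most $K$ strings, the product of their positive pairwise differences is less than $2^{NK^2}$, so it has fewer than $NK^2$ prime divisors. Hence these strings are distinct modulo some $p\in P$.

For $p\in P$ and $0\le b<p$ let
\[
\tau_i(p,b)=\bigvee_{x\in G_i,\ x\equiv b\ (\mathrm{mod}\ p)}\xi(x).
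\]
The disjunction is coordinatewise, and it is zero if it is empty. By induction on $i$ we construct vectors of gates $\sigma_i(p,b)$ such that, for all $p$ and $b$,
\begin{equation}\label{eq.invariant}
\sigma_i(p,b)\ge\tau_i(p,b),\quad\text{with equality if } |G_0|,\dots,|G_{i-1}|\le K.
\end{equation}
For $i=0$ we use constants. Suppose the gates $\sigma_i$ are constructed. For a test $f$ put
\[
\langle f\rangle_i=\bigwedge_{p\in P}\ \bigvee_{0\le b<p}f(\sigma_i(p,b),Z).
\]
This expression has two properties.
\begin{itemize}
\item[(a)] If $f(\xi(x),Z)=1$ for some $x\in G_i$, then $\langle f\rangle_i=1$. Indeed, for each $p$ take $b=x\bmod p$. Then $\sigma_i(p,b)\ge\xi(x)$, and $f$ is monotone.
\item[(b)] If $|G_0|,\dots,|G_i|\le K$ and $\langle f\rangle_i=1$, then $f(\xi(x),Z)=1$ for some $x\in G_i$. Indeed, take a prime $p\in P$ modulo which the elements of $G_i$ are distinct. Then each $\sigma_i(p,b)=\tau_i(p,b)$ is either zero or equal to $\xi(x)$ for some $x\in G_i$, and $f$ vanishes at zero.
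\end{itemize}

The coordinate $(l,\beta)$ of $\tau_{i+1}(p,b)$ is $1$ iff some $x\in G_i$ satisfies
\[
\bigvee_{y\in\{x^{i+1,0},\,x^{i+1,1}\}}\Bigl([y\equiv b\ (\mathrm{mod}\ p)]\wedge[y_l=\beta]\wedge\bigwedge_{a\in[M]}\bigl([a\notin\Gamma(y)]\vee Z_a\bigr)\Bigr).
\]
The predicates in square brackets are polynomial-time functions of $x$, and the inputs $Z_a$ occur without negations. So this condition is expressed by a test $f$ of size $\poly(N,M)$. Let the coordinate $(l,\beta)$ of $\sigma_{i+1}(p,b)$ be $\langle f\rangle_i$. Properties (a) and (b) give~\eqref{eq.invariant} for $i+1$.

Finally, write $\varphi$ as a test and let $F=\langle\varphi\rangle_N$. Properties (a) and (b) show that $F$ behaves as claimed. The primes in $P$ are bounded by $\poly(N,M)$. So there are polynomially many tuples $(i,p,b,l,\beta)$, and each of them adds polynomially many gates.
\end{proof}

Let $F_M=F\vee\bigwedge_{a\in[M]}Z_a$. It accepts $[M]$.

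Suppose $w$ satisfies $\varphi$. Let $w^{(i)}$ be $w$ with all bits after the $i$-th set to zero, and let $Z=\bigcup_{i=1}^N\Gamma(w^{(i)})$. Then $|Z|\le ND$ and $w^{(i)}\in G_i$ for all $i$, so $Z$ is accepted.

Suppose $\varphi$ is unsatisfiable and $Z\ne[M]$ is accepted. By the claim, $|G_i|>M^2$ for some $i\ge1$. The set $Z$ contains $\Gamma(x)$ for all $x\in G_i$, so $|Z|\ge7M/8$ by Lemma~\ref{lemma.extractor}.
\end{proof}

From now on we fix an integer $c\ge2$ as in Lemma~\ref{lemma.decoder}, large enough that $N^c\ge4ND^2$ for all $N\ge2$.

\section{Approximating the dimension of tropical and min-plus linear prevarieties is $\NP$-hard}
\label{sec.hardness}

We first arrange the circuits $F_M$ in a tree and attach additional elements to its leaves. For powers of two $M_1,\dots,M_j$, where $j\ge1$, put
\[
d=M_1\cdots M_j,\qquad W=\max_{i}M_i^c,\qquad R=\max_{i}M_1\cdots M_{i-1}M_i^c .
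\]

\begin{lemma}\label{lemma.tree}
Given a 3-CNF $\varphi$ of size $N$, the numbers $M_1,\dots,M_j$ and a set $X\subseteq\zo^N$, one can construct in time $\poly(N,j,R,|X|)$ a system of rules on a set $U=V\sqcup X$ with the following properties.
\begin{enumerate}
\item The set $V$ does not depend on $X$, and $|V|\le2^jN^cR$. There is a closed set.
\item If $\varphi$ is satisfiable, then some closed set has size at most
\[
N^{c(j+1)}W+N^{cj}|X|/d.
\]
\item If $\varphi$ is unsatisfiable, then $|U\setminus Z|\le2^{j+1}N^cR$ for every closed set $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tree of depth $j$ with root $r$ in which every node $v$ of depth $i-1$ has $M_i$ children $va$, $a\in[M_i]$. Give each such $v$ its own copy of $F_{M_i}$, and identify the inputs of this copy with the children of $v$. Let $V$ consist of $r$ and the gates of all the copies. Then $|V|\le1+jN^cR\le2^jN^cR$.

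Assign to each node $v$ a set $X_v\subseteq X$, starting from $X_r=X$. For $v$ of depth $i-1$ and $a\in[M_i]$ consider the set
\[
\{x\in X_v\mid a\in\Gamma_{M_i}(x)\}.
\]
Call the child $va$ \emph{heavy} if this set has more than $4D|X_v|/M_i$ elements. Let $X_{va}$ be empty if $va$ is heavy, and let it be this set otherwise. For a given $v$ the sizes of these sets sum to at most $D|X_v|$, so at most $M_i/4$ children of $v$ are heavy. Also, $|X_v|\le(4D)^j|X|/d$ for every leaf $v$.

The rules are as follows:
\begin{itemize}
\item $z\Rightarrow\{y\}$ for each $\wedge$-gate $z$ and each of its predecessors $y$;
\item $z\Rightarrow Y$ for each $\vee$-gate $z$ with the set of predecessors $Y$;
\item $v\Rightarrow\{o_v\}$ for each internal node $v$, where $o_v$ is the output gate of its circuit;
\item $v\Rightarrow\{x\}$ for each leaf $v$ and each $x\in X_v$;
\item $u\Rightarrow\{r\}$ for each $u\in U\setminus\{r\}$.
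\end{itemize}

Suppose that for each $i$ we have chosen a set $Z^i$ accepted by $F_{M_i}$. We obtain a closed set as follows. Start from $r$. For each included node of depth $i-1$, include all gates of its circuit that take the value $1$ on $Z^i$; the children included in this way are those indexed by $Z^i$. For each included leaf $v$, include $X_v$. The choice $Z^i=[M_i]$ shows that a closed set always exists.

If $\varphi$ is satisfiable, we can take $|Z^i|\le ND$. Then at most $(ND)^i$ nodes of depth $i$ are included. So the closed set contains at most
\[
1+\sum_{i=0}^{j-1}(ND)^iN^cW\le N^{c(j+1)}W
\]
elements of $V$, and at most $(ND)^j(4D)^j|X|/d\le N^{cj}|X|/d$ elements of $X$.

Now let $\varphi$ be unsatisfiable, let $Z$ be closed, and put $T=X\setminus Z$. It is enough to prove that $|T|<2^jR$. Assume the contrary. We find nodes $v_0,\dots,v_j\in Z$, with $v_i$ of depth $i$, such that
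\begin{equation}\label{eq.path}
|T\cap X_{v_i}|\ge\frac{|T|}{2^iM_1\cdots M_i}.
\end{equation}
Since $Z$ is nonempty, it contains $r$, and we take $v_0=r$.

Suppose $v=v_{i-1}$ is found. By induction along the circuit of $v$, every gate of it that belongs to $Z$ takes the value $1$ on the input $\{a\mid va\in Z\}$. As $o_v\in Z$, this input is accepted. By Lemma~\ref{lemma.decoder}, at most $M_i/8$ children of $v$ lie outside $Z$. Next, by~\eqref{eq.path},
\[
|T\cap X_v|\ge R/(M_1\cdots M_{i-1})\ge M_i^2 .
\]
By Lemma~\ref{lemma.extractor}, all but at most $M_i/8$ indices $a$ lie in $\Gamma_{M_i}(x)$ for at least $|T\cap X_v|/(2M_i)$ strings $x\in T\cap X_v$. Finally, at most $M_i/4$ children are heavy. So some child avoids all three exceptions, and we take it as $v_i$.

The leaf $v_j$ belongs to $Z$, so $X_{v_j}\subseteq Z$. But by~\eqref{eq.path} the set $X_{v_j}$ meets $T$, which is a contradiction.
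\end{proof}

It remains to choose the branching. The number $d$ should be nearly as large as $R$, since $d$ reduces the codimension while $R$ bounds the dimension.

\begin{theorem}\label{thm.reduction}
There is a constant $C_0$ with the following property. Let $\varphi$ be a 3-CNF of size $N$, let $n\le2^N$ be even, and let $2\le k,t\le n$ be integers. Suppose that
\begin{equation}\label{eq.condition}
\frac{kt}{n}\ge N^{C_0\lambda},\qquad\text{where}\quad
\lambda=\frac{\log t}{\log k}+\log\Bigl(2+\frac{\log t}{\log N}\Bigr).
\end{equation}
Then one can construct in deterministic time $\poly(n)$ a solvable tropical linear system in $n$ variables with coefficients in $\zo$ such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, then its dimension is at least $n-k$;
\item if $\varphi$ is unsatisfiable, then its dimension is at most $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C_0=20c^2$. Note that $\lambda\ge1$. Choose an integer $j$ with $4c\lambda\le j\le5c\lambda$ and put $Q=N^{c(j+3)}$. Then $Q^3\le N^{C_0\lambda}\le kt/n$. Since $k,t\le n$, also $k,t\ge Q^3$.

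Put $\kappa=\frac12\log k$ and $\rho_0=\log(t/Q)$. For $i=1,\dots,j$ define
\[
\mu_i=\Bigl\lfloor\frac{\min\{\rho_{i-1},\kappa\}}{c}\Bigr\rfloor,\qquad
M_i=2^{\mu_i},\qquad\rho_i=\rho_{i-1}-\mu_i\ge0 .
\]
We have $c\mu_i\le\kappa$ and $\mu_1+\dots+\mu_{i-1}+c\mu_i\le\rho_0$. Therefore
\begin{equation}\label{eq.WR}
QW\le Q\sqrt k\le k,\qquad QR\le t .
\end{equation}

Next we show that $\rho_j<c\log N$. Note that $\kappa\ge c\log N\ge c$. So as long as $\rho_{i-1}\ge c\log N$, we have $\mu_i\ge\min\{\rho_{i-1},\kappa\}/(2c)$. A step with $\rho_{i-1}\ge\kappa$ decreases $\rho$ by at least $\kappa/(2c)$, so there are at most $4c\log t/\log k$ such steps. A step with $c\log N\le\rho_{i-1}<\kappa$ multiplies $\rho$ by at most $1-1/(2c)\le2^{-1/(2c)}$, so there are at most
\[
1+2c\log\Bigl(2+\frac{\log t}{\log N}\Bigr)\le4c\log\Bigl(2+\frac{\log t}{\log N}\Bigr)
\]
such steps. Thus, however long we continue the recursion, at most $4c\lambda\le j$ steps begin with $\rho\ge c\log N$. This proves $\rho_j<c\log N$. Hence $d=2^{\rho_0-\rho_j}\ge t/Q^2$, and
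\begin{equation}\label{eq.d}
Qn/d\le Q^3n/t\le k .
\end{equation}

Apply Lemma~\ref{lemma.tree}. Since $|V|\le2^jN^cR\le QR/2\le n/2$ and $n\le2^N$, we can choose $X\subseteq\zo^N$ with $|V|+|X|=n/2$. Lemma~\ref{lemma.rules} then gives a solvable system in $n$ variables. The numbers $N$, $j$, $R$ and $|X|$ are at most $n$, so the construction takes time $\poly(n)$.

If $\varphi$ is satisfiable, then by~\eqref{eq.WR} and~\eqref{eq.d} the codimension is at most
\[
2N^{c(j+1)}W+N^{cj}n/d\le\frac{QW}{2}+\frac{Qn}{2d}\le k .
\]
If $\varphi$ is unsatisfiable, the dimension is at most $1+2^{j+2}N^cR\le QR\le t$.
\end{proof}

By Section~\ref{subsec.systems}, the theorem also holds for min-plus systems of equations and of inequalities, with coefficients in $\{0,1,2\}$. The corollaries below therefore apply to all three kinds of systems, over both $\bb{Z}$ and $\bb{Z}_\infty$. Non-integer values of $k$ and $t$ are rounded down, which changes $kt$ by a factor of at most $4$.

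\begin{corollary}\label{cor.threshold}
Let $0<\alpha,\beta<1$ be rational. The problem $\gapdim(n^\alpha,n^\beta)$ is solvable in polynomial time if $\alpha+\beta\le1$, and it is $\NP$-hard if $\alpha+\beta>1$.
\end{corollary}

\begin{proof}
The first part follows from Theorem~\ref{thm.algorithm}. For the second, take a 3-CNF of large size $N$ and let $n=(2N)^a$ for an integer constant $a$. Then $\lambda\le2/\alpha+\log(2+2a)$, while $kt/n\ge N^{a(\alpha+\beta-1)-2}$. So~\eqref{eq.condition} holds if $a$ is large enough, and Theorem~\ref{thm.reduction} gives a polynomial-time reduction from 3-SAT.
\end{proof}

\begin{corollary}\label{cor.ratio}
For every $\varepsilon>0$ it is $\NP$-hard to approximate the dimension within $n^{1-\varepsilon}$. The same is true for the codimension, and for the size of a smallest stopping set of a matrix with $n$ columns.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon<1$ is rational. For the dimension take $\alpha=1-\varepsilon/4$ and $\beta=\varepsilon/2$. For the codimension take $\alpha=\varepsilon/2$ and $\beta=1-\varepsilon/4$. By Lemma~\ref{lemma.stopping}, in our instances $s(A)$ exceeds the codimension by one.
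\end{proof}

For finer bounds we assume that 3-SAT has no subexponential algorithms, in the following sense:
\begin{itemize}
\item[(H)] there is $0<\delta\le1$ such that satisfiability of 3-CNFs of size $N$ cannot be decided in time $O(2^{N^\delta})$.
\end{itemize}
This is much weaker than the Exponential Time Hypothesis, a refutation of which has been announced in~\cite{OpenAI-ETH}.

\begin{corollary}\label{cor.fine}
Assume {\rm(H)}. In each of the following cases there is a constant $C$ such that $\gapdim(k,t)$ has no polynomial-time algorithm:
\begin{enumerate}
\item $k=n/\log n$ and $t=(\log n)^C$;
\item $k=n^\alpha$ and $t=n^{1-\alpha}(\log n)^{C\log\log n}$, for a fixed rational $0<\alpha<1$;
\item $k$ and $t$ are any polynomial-time computable integer functions of $n$ with $k+t<n$ and $kt\ge n\cdot2^{C\sqrt{\log n\log\log n}}$ for all large $n$.
\end{enumerate}
In particular, for some constant $C$ the dimension cannot be approximated within $n/(\log n)^C$ in polynomial time.
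\end{corollary}

\begin{proof}
Given a 3-CNF of large size $N$, let $\log n=\lceil N^{\delta/2}\rceil$. Then $\log n\le N\le(\log n)^{2/\delta}$, and time $\poly(n)$ is $O(2^{N^\delta})$. By Theorem~\ref{thm.reduction} it is enough to check that
\[
\log(kt/n)\ge(2C_0/\delta)\,\lambda\log\log n .
\]
In the first case $\lambda\le1+\log(2+C)$, and the left side is at least $(C-1)\log\log n-2$. In the second case $\lambda\le2\log\log n$ for large $n$, and the left side is at least $C(\log\log n)^2-2$. In the third case we may assume $C\ge1$. Then $k\ge kt/n$ gives $\log t/\log k\le\sqrt{\log n/\log\log n}$, so $\lambda\le2\sqrt{\log n/\log\log n}$ for large $n$, and the left side is at least $C\sqrt{\log n\log\log n}$. In each case the inequality holds when $C$ is large enough.
\end{proof}

\begin{remark}
With $\delta/(2b)$ in place of $\delta/2$, the same proof excludes algorithms with running time $2^{(\log L)^b}$ on inputs of length $L$, for a constant $C$ depending on $b$. In view of~\cite{Lovett}, the last statement of Corollary~\ref{cor.fine} in this form fails for the matrices obtained from graphs in~\cite{GP}.
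\end{remark}

Theorem~\ref{thm.algorithm} gives a polynomial-time algorithm for $kt=O(n\log n)$. We do not know whether, under (H), the problem is hard for $kt\ge n(\log n)^C$ throughout the range $k\le n/2$, $t\le n/3$. Corollary~\ref{cor.fine} proves this when $t$ is polylogarithmic and $k=n/\log n$. For smaller $k$ our proof loses a factor $\poly(N)$ at each of the $O(\lambda)$ levels of the tree.

{\small
\begin{thebibliography}{99}

\bibitem{AGG}
M.~Akian, S.~Gaubert, and A.~Guterman.
Tropical polyhedra are equivalent to mean payoff games.
\emph{Internat. J. Algebra Comput.}, 22(1):1250001, 2012.

\bibitem{ABMP}
M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi.
Minimum propositional proof length is NP-hard to linearly approximate.
\emph{J. Symbolic Logic}, 66(1), 2001.

\bibitem{AFGKL}
X.~Allamigeon, U.~Fahrenberg, S.~Gaubert, R.~D. Katz, and A.~Legay.
Tropical Fourier--Motzkin elimination, with an application to real-time verification.
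\emph{Internat. J. Algebra Comput.}, 24(5):569--607, 2014.

\bibitem{Comin}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem{DSS}
M.~Develin, F.~Santos, and B.~Sturmfels.
On the rank of a tropical matrix.
In \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52, 2005.

\bibitem{Di}
C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and R.~L. Urbanke.
Finite-length analysis of low-density parity-check codes on the binary erasure channel.
\emph{IEEE Trans. Inform. Theory}, 48(6), 2002.

\bibitem{GP}
D.~Grigoriev and V.~V. Podolskii.
Complexity of tropical and min-plus linear prevarieties.
arXiv:1204.4578, 2012.

\bibitem{GLRZ}
V.~Guruswami, B.~Lin, X.~Ren, and X.~Zheng.
On the approximability of parameterized minimum monotone satisfying assignment.
arXiv:2607.06852, 2026.

\bibitem{GUV}
V.~Guruswami, C.~Umans, and S.~Vadhan.
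Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\emph{J. ACM}, 56(4), 2009.

\bibitem{Halldorsson}
M.~M. Halld\'orsson.
Approximations of weighted independent set and hereditary subset problems.
\emph{J. Graph Algorithms Appl.}, 4(1), 2000.

\bibitem{Hastad}
J.~H{\aa}stad.
Clique is hard to approximate within $n^{1-\varepsilon}$.
\emph{Acta Math.}, 182, 1999.

\bibitem{KP}
S.~Khot and A.~K. Ponnuswami.
Better inapproximability results for MaxClique, Chromatic Number and Min-3Lin-Deletion.
In \emph{Proc. ICALP}, 2006.

\bibitem{KC}
K.~M. Krishnan and L.~S. Chandran.
Hardness of approximation results for the problem of finding the stopping distance in Tanner graphs.
In \emph{Proc. FSTTCS}, pages 69--80, 2006.

\bibitem{Lovett}
S.~Lovett.
Approximating independent sets using additive combinatorics.
arXiv:2610.25047, 2026.

\bibitem{Marx}
D.~Marx.
Completely inapproximable monotone and antimonotone parameterized problems.
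\emph{J. Comput. System Sci.}, 79(1), 2013. arXiv:1711.03886.

\bibitem{MM}
A.~McGregor and O.~Milenkovic.
On the hardness of approximating stopping and trapping sets.
arXiv:0704.2258, 2007.

\bibitem{OpenAI-LP}
OpenAI.
Strongly polynomial linear programming.
Preprint, 2026. Theorem~11, as cited in~\cite{Comin}.

\bibitem{OpenAI-ETH}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{Umans}
C.~Umans.
Hardness of approximating $\Sigma_2^p$ minimization problems.
In \emph{Proc. FOCS}, 1999.

\bibitem{Zuckerman}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory of Computing}, 3, 2007.

\bibitem{ZP}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theoret. Comput. Sci.}, 158, 1996.

\end{thebibliography}
}

\end{document}
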